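\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
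\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mass}{mass}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cora}{Corollary 1}
\newtheorem*{corb}{Corollary 2}
\numberwithin{equation}{section}

\begin{document}

\title{Definite groups, chains of congruences, and connectedness of Hecke algebras in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using positivity on groups which are compact at infinity, we extend Mazur's theorem on the connectedness of the weight 2 Hecke algebra to Hilbert cusp forms of arbitrary weight, with finitely many excluded fields and levels in each even degree, and to groups of higher rank.
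\end{abstract}

In his work on the Eisenstein ideal, Mazur proved that the Hecke algebra of $S_2(\Gamma_0(N))$, $N$ prime, has connected spectrum \cite[II(10.6)]{mazur}. Concretely, one can pass from any eigenform in this space to any other through a chain of congruences, without leaving the space. The reason is geometric: otherwise $J_0(N)$ would be a product of principally polarized abelian varieties, which a Jacobian never is. Dieulefait and Pacetti \cite{dp} built on this argument to join any two Hilbert eigenforms with weights of the same parity, as a step towards their Rayuela conjecture. However, their chains pass through other weights and levels.

This leaves the question of whether a space of \emph{fixed} weight and level is connected. Jacobians do not answer it in weight greater than 2, nor in weight 2 when no Shimura curve carries the space, as happens for level one over a real quadratic field.

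Here we answer it, in every weight at once, for all but finitely many fields and levels of a given even degree. We also treat groups of any rank which are compact at infinity. We begin with Hilbert modular forms.

Let $F$ be a totally real field of degree $d$. For a nonzero ideal $\fn$ and a vector $k=(k_\sigma)$ of even integers $k_\sigma \ge 2$, let $S_k(\fn)$ be the space of Hilbert cusp forms of weight $k$, level $\Gamma_0(\fn)$ and trivial central character. Write $\fn=\fd\fm$, with $\fd$ squarefree and prime to $\fm$, and let $S_k(\fn)^\fd$ be the subspace of forms which are new at each prime dividing $\fd$. For $\fd=(1)$ this is the whole space.

Call two eigenforms \emph{congruent} if there is a prime $\fp \mid p$ of $\overline\Q$ such that their $T_\fl$-eigenvalues agree mod $\fp$ for all $\fl \nmid p\fn$. Call a space \emph{connected} if any two of its eigenforms are joined by a chain of its eigenforms, each congruent to the next. In parallel weight, let $\T$ be the ring of endomorphisms of the space generated over $\Z$ by all $T_\fl$ with $\fl \nmid \fn$.

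\begin{thma}
Fix $d$. For all but finitely many pairs $(F,\fn)$ with $[F:\Q]=d$, the following holds. If the number of primes dividing $\fd$ has the same parity as $d$, then $S_k(\fn)^\fd$ is connected for every weight $k$, and $\Spec \T$ is connected for every parallel weight $k$. In particular, when $d$ is even this applies to the full space $S_k(\fn)$.
\end{thma}

The excluded pairs do not depend on $k$, and the weight is allowed to be small or non-parallel. Since the field may vary, the theorem also covers small levels.

\begin{cora}
For all but finitely many real quadratic fields, $S_k(\fn)$ is connected for every weight $k$ and every level $\fn$, including $\fn=(1)$.
\end{cora}

In Mazur's weight we can drop the parity condition and treat all degrees together. Let $C$ be the narrow class group of $F$ modulo squares.

\begin{thmb}
For any $F$, $\fn$ and $\fd$, both $S_2(\fn)^\fd$ and $\Spec\T$ are connected, except possibly when all of the following hold:
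\begin{enumerate}
\item[(i)] $d$ is even and $\fd=(1)$;
\item[(ii)] all eigenforms in $S_2(\fn)$ have CM by the same quadratic extension of $F$, and this extension is unramified at all finite primes;
\item[(iii)] $2^{1-d}|C|^{-1}|\zeta_F(-1)|\,N\fn\prod_{\fl \mid \fn}(1+N\fl^{-1})$ is the reciprocal of an integer.
\end{enumerate}
Over all degrees, only finitely many pairs $(F,\fn)$ satisfy (iii).
\end{thmb}

When the space lives on a Shimura curve, Theorem B is Mazur's argument plus some care with connected components. The new case is the one where it lives on a definite quaternion algebra.

Now let $G$ be a connected reductive group over $F$ with $G(F\otimes\R)$ compact. Let $\calM(K,V)$ be the space of algebraic modular forms of level $K=\prod K_v$ and irreducible weight $V$ (see Section \ref{sec1}). Congruences are defined as above, using the spherical Hecke operators. Fix an embedding $G \subset \GL_n$, and let $K(\fn)$ be the principal congruence subgroup of level $\fn$.

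\begin{thmc}
(i) If $V$ is trivial, then for every $K$ both $\calM(K,V)$ and the orthogonal complement of the constants are connected.

(ii) For all but finitely many $\fn$, the space $\calM(K,V)$ is connected for every $K\subset K(\fn)$ and every $V$.

(iii) Suppose $G$ is simply connected and absolutely almost simple. Suppose $K_v$ is torsion-free for some $v$, and $K_w$ lies in an Iwahori subgroup for some $w\ne v$ at which $G$ is isotropic. Then $\calM(K,V)$ is connected for every $V$.
\end{thmc}

No Galois representations are used, so exceptional groups cause no difficulty. The kernel of $G(\Z_p)\to G(\mathbb F_p)$ is torsion-free for odd $p$, and so (iii) gives the following.

\begin{corb}
Let $G$ be a semisimple group over $\Z$ of type $G_2$, $F_4$ or $E_8$ with $G(\R)$ compact. If $N$ has two distinct prime factors, the forms of principal level $N$ are connected in every weight.
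\end{corb}

Martin \cite{martin} for quaternion algebras, and Martin and Wakatsuki \cite{mw} for general $G$, showed that a prime dividing the numerator of the mass gives a congruence between the constant function and another eigenform. Their results name the prime, which ours do not. On the other hand, Theorem C(i) joins \emph{every} eigenform to the constant function, whatever the mass is.

Our substitute for the Jacobian is the lattice of integral forms on a definite group. A disconnected space has a Hecke projector $e \neq 0,1$ which preserves this lattice. The lattice is positive definite, and it is an orthogonal sum over a finite set of classes. This forces $e$ to act separately at each class, by a projector $e_x$ on $V$. If a Hecke correspondence joins two classes in essentially one way, it carries one projector to the other. Given enough such pairs, $e_x$ commutes with a Zariski dense group, and is therefore $0$ or $1$. Finding these pairs is a problem in which the weight does not appear, and this is why our results are uniform in the weight.

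We fall short of a complete answer in two respects. We do not determine the finite exceptional sets in Theorems A and B, and we know no example where connectedness fails. Also, for $d$ odd and weight other than parallel weight 2, we only treat spaces which are new at an odd number of primes.

\medskip
The paper is organized as follows.

Section \ref{sec1} sets up integral structures and proves that integral projectors act pointwise. The positivity argument there is a form of the Eichler--Kneser theorem on unique orthogonal decomposition of definite lattices \cite{kneser}.

Section \ref{sec2} treats trivial weight, and proves Theorems B and C(i). An Eisenstein congruence from the mass formula, constructed as in \cite{martin}, is used to pass between components of the class set.

Section \ref{sec3} treats general weights, and proves the rest of Theorem C and Theorem A. For the latter we show that the elements of small norm in a quaternion order generate a thin group. For large level this is because small quaternions commute, an idea found in \cite{kaneko} and \cite{gl}. For large discriminant it is because they are defined over a proper subfield, by an argument of Vinberg \cite{vinberg}.

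%

\section{Algebraic modular forms} \label{sec1}

%

Let $F$ be totally real of degree $d$, with ring of integers $\fo$ and discriminant $D_F$. Let $G$ be a connected reductive group over $F$ with $G_\infty=G(F\otimes\R)$ compact, and put $\hat G=G(\A_{F,f})$. Let $K=\prod K_v$ be a compact open subgroup of $\hat G$, hyperspecial outside a finite set $S$. Let $V$ be an irreducible unitary representation of $G_\infty$. It extends to an irreducible algebraic representation of $\Res_{F/\Q}G$. We refer to \cite{gross} for the basic facts below.

The class set $X=G(F)\bs\hat G/K$ is finite. For $g\in\hat G$, put
\[ U_g=gKg^{-1}, \qquad \Gamma_g=G(F)\cap U_g, \qquad w_g=|\Gamma_g|<\infty, \]
and let $P_g$ be the orthogonal projector of $V$ onto $V^{\Gamma_g}$. The space of forms is
\[ \calM=\calM(K,V)=\{\phi:\hat G/K\to V \ :\ \phi(\gamma g)=\gamma\phi(g) \text{ for } \gamma\in G(F)\}. \]
Evaluation at representatives of $X$ identifies $\calM$ with $\bigoplus_{x\in X}V^{\Gamma_x}$. This sum is orthogonal for the inner product
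\[ [\phi,\phi']=\sum_{x\in X}w_x^{-1}\langle\phi(x),\phi'(x)\rangle. \]

For $a\in\hat G$, the Hecke operator $T_a$ is given by $(T_a\phi)(g)=\sum_{bK\subset KaK}\phi(gb)$. Its adjoint is $T_{a^{-1}}$. We call $T_a$ a \emph{good} operator at $v$ if $a\in G(F_v)$ and $v\notin S$. The good operators commute with \emph{all} the $T_a$. In particular $\calM$ is the orthogonal sum of their joint eigenspaces, whose nonzero elements we call eigenforms. Two eigenforms are congruent if, for some $\fp\mid p$, their eigenvalues agree mod $\fp$ for all good operators at places $v\nmid p$.

Choose a number field $E\subset\C$ over which $V$ has a model $V_E$, and which contains all eigenvalues of good operators. The group $\hat G$ acts on $V_E\otimes_\Q\A_{\Q,f}$. Choose an $\fo_E$-lattice $\Lambda\subset V_E$ whose completion $\hat\Lambda$ is stable under $K$, and put $\Lambda_g=V_E\cap g\hat\Lambda$. The integral forms are
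\begin{equation} \label{eq:lattice}
\calM_\Lambda=\{\phi\in\calM:\phi(g)\in\Lambda_g \text{ for all } g\}=\bigoplus_{x\in X}\Lambda_x^{\Gamma_x}.
\end{equation}
If $b\in G(F_v)$ and $v\nmid p$, then $\Lambda_{gb}$ and $\Lambda_g$ agree at $p$. Hence good operators at $v\nmid p$ preserve the localization of $\calM_\Lambda$ at any $\fp\mid p$, and their eigenvalues are $\fp$-integral.

By an \emph{integral projector} we mean an idempotent $e$ in the $E$-algebra generated by the good operators such that $e\calM_\Lambda\subset\calM_\Lambda$.

\begin{lem} \label{lem:proj}
If $\calM$ is not connected, there is an integral projector $e\ne0,1$.
\end{lem}

\begin{proof}
Partition the systems of eigenvalues into nonempty sets $A$ and $A'$ with no congruence between them. Let $e$ be the projector onto the eigenspaces in $A$. Fix a prime $\fp\mid p$ of $E$. For $\lambda\in A$ and $\mu\in A'$, choose a good operator $T$ away from $p$ for which $\lambda(T)-\mu(T)$ is a $\fp$-unit, and put $t_{\lambda\mu}=(T-\mu(T))/(\lambda(T)-\mu(T))$. Comparing eigenvalues gives
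\[ e=1-\prod_{\lambda\in A}\Big(1-\prod_{\mu\in A'}t_{\lambda\mu}\Big). \]
So $e$ preserves the localization of $\calM_\Lambda$ at $\fp$. This holds for every $\fp$.
\end{proof}

We will also pass from spectra to congruences with the next lemma.

\begin{lem} \label{lem:spec}
Let $\T$ be a reduced commutative ring, free of finite rank over $\Z$, with no idempotents besides $0$ and $1$. Then any two homomorphisms $\T\to\overline\Q$ are joined by a chain of such homomorphisms, each congruent to the next modulo some prime.
\end{lem}

\begin{proof}
Let $E'/\Q$ be a finite Galois extension containing all values. The inertia group at $\fp$ takes each homomorphism to one congruent to it mod $\fp$. By Minkowski's theorem the inertia groups generate $\mathrm{Gal}(E'/\Q)$, so each Galois orbit is joined up. The orbits correspond to the irreducible components of $\Spec\T$, and two components meet only if the two orbits contain congruent members. As $\Spec\T$ is connected, the lemma follows.
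\end{proof}

Here is the positivity argument.

\begin{lem} \label{lem:pos}
Let $\calL=\bigoplus\calL_i$ be a direct sum of $\fo_E$-lattices, and let $e$ be an idempotent endomorphism of $\calL$. Suppose that, for each embedding $\tau:E\to\C$, the space $\calL\otimes_\tau\C$ has an inner product for which the summands are orthogonal and $e$ is self-adjoint. Then $e$ preserves each $\calL_i$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection to $\calL_i$, and put $a=\pi e\pi$. The eigenvalues of $a$ are algebraic integers. Under each $\tau$, the operator $a$ is self-adjoint with $0\le a\le1$. Thus all conjugates of its eigenvalues lie in $[0,1]$. A nonzero algebraic integer with this property has norm $1$, and hence equals $1$. So $a^2=a$. Then $b=(1-\pi)e\pi$ satisfies $b^*b=a-a^2=0$, and $b=0$.
\end{proof}

We say a pair $(g,h)$ of elements of $\hat G/K$ is \emph{simple} if
\[ G(F)\cap U_gU_h=\Gamma_g\Gamma_h. \]
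Note that this condition does not involve $V$.

\begin{prop} \label{prop:point}
Let $e$ be an integral projector. For each $g\in\hat G/K$ there is an orthogonal projector $e_g$ of $V$, with image in $V^{\Gamma_g}$, such that
\[ (e\phi)(g)=e_g\phi(g) \quad (\phi\in\calM), \qquad e_{\gamma g}=\gamma e_g\gamma^{-1} \quad (\gamma\in G(F)). \]
Moreover, if $(g,h)$ is simple, then
\begin{equation} \label{eq:transport}
e_gP_h=P_ge_h.
\end{equation}
\end{prop}

\begin{proof}
For $\tau:E\to\C$, we have $\calM_\Lambda\otimes_\tau\C=\calM(K,V_E\otimes_\tau\C)$. Since $G_\infty$ is compact, $V_E\otimes_\tau\C$ has an invariant inner product. For the resulting inner product on forms, the summands in \eqref{eq:lattice} are orthogonal, and so are the eigenspaces of the good operators. Hence $e$ is self-adjoint, and by Lemma \ref{lem:pos} it preserves each summand. Let $e_g$ be its restriction to $V^{\Gamma_g}$, extended by zero on the orthogonal complement. This gives the first assertion.

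Let $u\in V^{\Gamma_h}$, and let $\phi$ be the form supported on the class of $h$ with $\phi(h)=u$. Then $(T_{g^{-1}h}\phi)(g)$ is the sum of $\phi$ over $U_ghK/K$. The cosets there which lie in the class of $h$ are the $\gamma hK$ with $\gamma\in(G(F)\cap U_gU_h)/\Gamma_h$. So for a simple pair,
\[ (T_{g^{-1}h}\phi)(g)=[\Gamma_g:\Gamma_g\cap\Gamma_h]\,P_gu. \]
Since $e$ commutes with $T_{g^{-1}h}$, we get $e_gP_gu=P_ge_hu$. This is \eqref{eq:transport}, because $e_g=e_gP_g$ and $e_h=e_hP_h$.
\end{proof}

We now specialize to what we will call the \emph{quaternionic case}. Suppose the number of primes dividing $\fd$ has the parity of $d$. Let $B$ be the totally definite quaternion algebra over $F$ of discriminant $\fd$, and $\calO$ an Eichler order of level $\fm$ in $B$. Take $G=B^\times/F^\times$, let $K$ be the image of $\hat\calO^\times$, let $S$ be the set of primes dividing $\fn$, and put
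\[ V=\bigotimes_\sigma \big(\mathrm{Sym}^{k_\sigma-2}\otimes{\det}^{1-k_\sigma/2}\big). \]
The reduced norm maps $X$ onto $C=F^\times_+\bs\hat F^\times/\hat F^{\times2}\hat\fo^\times$. We write $X_c$ for the fiber over $c$. By Eichler's mass formula (see, e.g., \cite[Sec 1]{martin}; dividing out the center removes the factor $h_F$),
\begin{equation} \label{eq:mass}
\mass(X):=\sum_{x\in X}w_x^{-1}=2^{1-d}|\zeta_F(-1)|\,N\fn\prod_{\fl\mid\fd}(1-N\fl^{-1})\prod_{\fl\mid\fm}(1+N\fl^{-1}).
\end{equation}
Here $|\zeta_F(-1)|=(2\pi^2)^{-d}D_F^{3/2}\zeta_F(2)$. By invariance of Haar measure, every fiber $X_c$ has the same mass $m=\mass(X)/|C|$.

If $V$ is nontrivial, put $\calS=\calM$. If $V$ is trivial, let $\calS$ be the orthogonal complement of the functions which factor through $C$. The Jacquet--Langlands correspondence \cite{jl} (see \cite{dv} for this form of it) gives an isomorphism $\calS\simeq S_k(\fn)^\fd$. For $\fl\nmid\fn$ it matches $T_\fl$ with a multiple of $T_b$, where $b\in\calO_\fl$ has reduced norm a uniformizer. The multiplier is a unit away from the residue characteristic of $\fl$, so the two notions of congruence agree. In parallel weight $k$, the multiplier is $N\fl^{k/2-1}$.

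In the quaternionic case we let $E$ contain each $\sigma(F)$ and split $B$ via each $\sigma$. We take $\Lambda=\bigotimes\mathrm{Sym}^{k_\sigma-2}\Lambda_\sigma$, where $\Lambda_\sigma\subset E^2$ is a lattice stable under $\calO$ acting through $\sigma$. In parallel weight we then have $N\fl^{k/2-1}b\hat\Lambda\subset\hat\Lambda$ for all $b$ as above. Hence $\T$ preserves the integral forms. So when $k>2$, every idempotent of $\T$ is an integral projector.

The decomposition $X=\bigsqcup X_c$ grades $\calS$ by $C$. The next lemma shows that a Hecke projector can rarely separate the graded pieces.

\begin{lem} \label{lem:cm}
Let $\calS=\bigoplus_{c\in C}\calS_c$ be a Hecke module isomorphic to $S_k(\fn)^\fd$, with $T_\fl\calS_c\subset\calS_{c[\fl]}$ for all $\fl\nmid\fn$. Let $e\ne0,1$ be an idempotent in the $\C$-algebra generated by the $T_\fl$, and suppose $e$ acts on each $\calS_c$ as $0$ or $1$. Then $d$ is even, $\fd=(1)$, and all eigenforms in $\calS$ have CM by the same quadratic extension of $F$, unramified at all finite primes.
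\end{lem}

\begin{proof}
Let a character $\chi$ of $C$ act on $\calS_c$ by $\chi(c)$. If $\phi=\sum\phi_c$ is an eigenform with eigenvalues $\lambda_\fl$, then $\chi\phi$ is an eigenform with eigenvalues $\chi(\fl)\lambda_\fl$. Let $Z$ be the group of $\chi$ which leave the eigenvalues unchanged. We have $\phi_c=|C|^{-1}\sum_\chi\chi(c)\chi\phi$, and the projection of this to the eigenspace of $\phi$ is
\[ \frac1{|C|}\sum_{\chi\in Z}\chi(c)\chi\phi=\frac{|Z|}{|C|}\sum_{c'\in cZ^\perp}\phi_{c'}. \]
So if $\phi_c=0$, then $\phi_{c'}=0$ for all $c'\in cZ^\perp$. That is, the support of $\phi$ in $C$ is a union of cosets of $Z^\perp$.

Suppose $1\ne\chi\in Z$. The cuspidal representation attached to $\phi$ is isomorphic to its twist by $\chi$, by strong multiplicity one. It is therefore induced from the quadratic extension cut out by $\chi$ \cite{ll}. It is a discrete series at each real place, so $\chi$ is totally odd. As a product of two totally odd characters is even, $|Z|\le2$.

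Now take eigenforms $\phi$ and $\phi'$ with $e\phi=\phi$ and $e\phi'=0$. Their supports are nonempty and disjoint. Cosets of two distinct subgroups of index at most 2 always meet. Hence $\phi$ and $\phi'$ have the same group $Z=\{1,\chi\}$, with $\chi\ne1$. Varying $\phi$ and $\phi'$ shows that $\chi$ is the same for all eigenforms. An induced representation has no Steinberg component, so $\fd=(1)$. Finally, evaluating $\chi$ on the principal idele $-1$ gives $(-1)^d=1$.
\end{proof}

%

\section{Congruences in weight 2} \label{sec2}

%

In this section $V$ is trivial, so $\calM$ is the space of functions on $X$. The operators $T_a$ preserve the $\Z$-valued functions. As they are closed under adjoints, they also preserve the dual lattice. This has the orthogonal basis $\delta_x=w_x1_x$, with $[\delta_x,\delta_x]=w_x$. For nonempty $Y\subset X$, put
\[ \calL(Y)=\Big\{\sum_{x\in Y}a_x\delta_x \ :\ a_x\in\Z,\ \sum a_x=0\Big\}. \]
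This spans the functions on $Y$ which are orthogonal to the constants.

\begin{lem} \label{lem:indec}
An orthogonal projector $e$ of $\calL(Y)\otimes\R$ which preserves $\calL(Y)$ is $0$ or $1$.
\end{lem}

\begin{proof}
Let $u=\delta_x-\delta_y=\sum u_z\delta_z$ with $x\ne y$, and write $eu=\sum a_z\delta_z$. Then
\[ 0=[eu,u-eu]=\sum_z w_za_z(u_z-a_z). \]
As $a_z\in\Z$ and $u_z\in\{0,\pm1\}$, no term is positive. So $a_z\in\{0,u_z\}$ for all $z$, and $\sum a_z=0$ forces $eu=0$ or $eu=u$. For fixed $x$, the vectors $\delta_x-\delta_y$ span $\calL(Y)$, and no two of them are orthogonal. Hence $e$ fixes all of them or kills all of them.
\end{proof}

\begin{thm} \label{thm:triv}
For any $G$ and $K$, both $\calM$ and the orthogonal complement $\calM_0$ of the constants are connected.
\end{thm}

\begin{proof}
Consider the rings generated over $\Z$ by the good operators on $\calM_0$ and on $\calM$. By Lemma \ref{lem:spec}, it suffices to show they have no idempotents besides $0$ and $1$. Such idempotents are orthogonal projectors. For $\calM_0$, apply Lemma \ref{lem:indec} with $Y=X$. For $\calM$, we may then replace $e$ by $1-e$ to assume $e$ kills $\calM_0$. If $e\ne0$, it sends $1_x$ to the constant $w_x^{-1}/\sum_yw_y^{-1}$. This is an integer only if $|X|=1$, in which case $e=1$.
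\end{proof}

This is Theorem C(i). For cusp forms we have to remove all the functions factoring through $C$, and not only the constants.

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:spec}, it suffices to treat $\Spec\T$. Suppose $e\in\T$ is an idempotent other than $0$ and $1$.

First suppose the number of primes dividing $\fd$ has the parity of $d-1$. Take the quaternion algebra of discriminant $\fd$ which is split at exactly one real place. Let $\mathcal X$ be the Shimura curve for its adjoint group with Eichler level $\fm$, compactified if the algebra is $M_2(\Q)$. Its components $\mathcal X_c$ are indexed by $C$, and $H^0(\mathcal X,\Omega^1)\simeq S_2(\fn)^\fd$ by Jacquet--Langlands. The correspondences $T_\fl$ are symmetric. So $e$ is an endomorphism of $\prod\mathrm{Jac}(\mathcal X_c)$ which is self-adjoint for the Hodge inner product on $H_1(\mathcal X,\R)$. By Lemma \ref{lem:pos}, it preserves each $H_1(\mathcal X_c,\Z)$.

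We now argue as in \cite[II(10.6)]{mazur}. The image and kernel of $e$ decompose $\mathrm{Jac}(\mathcal X_c)$ as a product of principally polarized abelian varieties. The theta divisor of a Jacobian is irreducible, so one factor is zero. Then Lemma \ref{lem:cm} says that $d$ is even and $\fd=(1)$, contrary to our assumption on parity.

So we are in the quaternionic case. The lattice $\bigoplus_c\calL(X_c)$ is the intersection of $\calS$ with $\bigoplus\Z\delta_x$, and is therefore stable under $e$. By Lemmas \ref{lem:pos} and \ref{lem:indec}, $e$ acts on each $\calS_c$ by a scalar $\epsilon(c)\in\{0,1\}$. Lemma \ref{lem:cm} gives (i) and (ii).

For (iii), suppose a prime $p$ divides the numerator of $m$. As in \cite[Thm 2.1]{martin}, this yields cusp forms congruent to Eisenstein ones. Namely, let $1_c$ be the characteristic function of $X_c$, choose $x\in X_c$, and put
\[ \phi_c=1_c-m\delta_x. \]
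Then $\phi_c\in\calS_c$ has $p$-integral values, and $\phi_c\equiv1_c \bmod p$. Let $t$ be an integer polynomial in the $T_\fl$, acting on all of $\calM$, which restricts to $e$ on $\calS$. From $t\phi_c=\epsilon(c)\phi_c$ we get $t1_c\equiv\epsilon(c)1_c \bmod p$. But $T_\fl1_c=(N\fl+1)1_{c[\fl]}$, so the coefficient of $1_c$ in $t1_c$ does not depend on $c$. Hence $\epsilon$ is constant, which contradicts $e\ne0,1$. This proves (iii).

It remains to show the number $m$ in (iii) is at most 1 for only finitely many $(F,\fn)$. Let $h_F$ and $R_F$ be the class number and regulator. Hecke's integral for $\zeta_F(s)$ at $s=2$ gives the standard bound $h_FR_F\le4(2\pi)^{-d}D_F\zeta_F(2)$. Also $|C|\le2^{d-1}h_F$. Therefore
\[ m\ge(4\pi)^{-d}R_FD_F^{1/2}N\fn. \]
For totally real fields we have $R_F\gg2^d$ with an absolute constant \cite{friedman}, and $D_F>50^d$ for large $d$ \cite{odlyzko}. Since $50>4\pi^2$, the inequality $m\le1$ bounds $d$. It then bounds $D_F$ and $N\fn$.
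\end{proof}

\begin{ex}
Let $F=\Q$ and $\fn=\fd=(37)$. There are three classes, each with $w_x=1$, and the cuspidal eigenforms are $(2,-1,-1)$ and $(0,1,-1)$. Projecting $(1,-1,0)$ onto the second gives $(0,-\frac12,\frac12)$. Lemma \ref{lem:indec} says that a denominator must appear. Here it reflects the congruence mod $2$ between the two newforms of level $37$.
\end{ex}

%

\section{Congruences in arbitrary weight} \label{sec3}

%

We return to an arbitrary $V$. By Lemma \ref{lem:proj}, we want to show that every integral projector is $0$ or $1$. We first do this for general $G$, at levels where simple pairs are easy to find.

\begin{proof}[Proof of Theorem C(ii) and (iii)]
Let $e$ be an integral projector, and put $\mathbf G=\Res_{F/\Q}G$.

(ii) The group $G(F)$ is Zariski dense in $\mathbf G$, and we claim that some finite subset $\Sigma$ generates a Zariski dense subgroup. Take a finitely generated subgroup whose closure has maximal dimension, and let $\mathbf N$ be the identity component of that closure. Then $\mathbf N$ is normalized by $G(F)$, hence normal, and every finitely generated subgroup of $G(F)$ has finite image in $(\mathbf G/\mathbf N)(\Q)$. Finite subgroups of the latter group have bounded order. So $G(F)$ has finite image, and $\mathbf N=\mathbf G$.

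Choose a compact set $\Omega\subset\hat G$ containing $1$ and $\Sigma$, with $G(F)\Omega=\hat G$. There is a nonzero ideal $\fb$, independent of $\fn$, such that
\[ U_gU_h\subset1+\fn\fb^{-1}M_n(\hat\fo) \qquad \text{for all } g,h\in\Omega \text{ and } K\subset K(\fn). \]
The matrix entries of $G(F)$ are bounded at each real place. So if $N\fn$ is large, then $G(F)\cap U_gU_h=1$ for all such $g$, $h$ and $K$. These pairs are thus simple, with trivial stabilizers, and \eqref{eq:transport} gives $e_g=e_1$ for $g\in\Omega$. In particular $\gamma e_1\gamma^{-1}=e_\gamma=e_1$ for $\gamma\in\Sigma$. By Schur's lemma $e_1$ is $0$ or $1$, and then $e_g=e_1$ on all of $\hat G$.

(iii) Let $J=\{s\in\hat G: e_{gs}=e_g \text{ for all } g\}$, which is a group containing $K$. Let $P$ be a parahoric subgroup of $G(F_w)$ containing the given Iwahori subgroup, and put $K'=PK$. For any $g$, the finite group $G(F)\cap gK'g^{-1}$ embeds in a conjugate of $K_v$, so it is trivial. For $s\in P$ we have $U_gU_{gs}\subset gK'g^{-1}$. Hence $(g,gs)$ is simple with trivial stabilizers, and $P\subset J$.

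These parahorics generate $G(F_w)$ \cite{tits}, so $G(F_w)K\subset J$. Thus $e_1$ commutes with $\Gamma=G(F)\cap G(F_w)K$. By strong approximation \cite[Thm 7.12]{pr}, $G(F)G(F_w)$ is dense in $\hat G$. So $\Gamma$ is dense in an open subgroup of $\mathbf G(\Q_r)$ for any prime $r$ not below $w$, and is therefore Zariski dense. Hence $e_1$ is $0$ or $1$. We conclude because $\hat G=G(F)G(F_w)K$.
\end{proof}

For the rest of the paper we are in the quaternionic case. Now the stabilizers can be nontrivial, and there may be no level structure at all. We will find simple pairs on Bruhat--Tits trees.

For $\fq\nmid\fn$, the set $G(F_\fq)/K_\fq$ is the vertex set of a tree of valency $N\fq+1$. We write $g_v$ for the $v$-component of $g\in\hat G/K$. A \emph{$\fq$-neighbor} of $g$ is an element obtained by replacing $g_\fq$ with an adjacent vertex.

For an ideal $\fa$ prime to $\fn$, let $\Gamma_g(\fa)$ be the set of $\gamma\in G(F)$ which fix $g_v$ for $v\nmid\fa$, and move $g_v$ a distance at most $\mathrm{ord}_v\,\fa$ for $v\mid\fa$. This set is closed under inverses, and $\Gamma_g(\fa)\Gamma_g(\fa')\subset\Gamma_g(\fa\fa')$. Put $\calO_g=B\cap g\hat\calO g^{-1}$. If $\gamma\in B^\times$ represents an element of $\Gamma_g(\fa)$, then there is a fractional ideal $\fc$ with
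\begin{equation} \label{eq:content}
\gamma\in\fc\calO_g, \qquad \nrd(\gamma)\fo\supset\fc^2\fa.
\end{equation}
Consequently the number
\[ t(\gamma)=\frac{\trd(\gamma)^2}{\nrd(\gamma)}=1+\tr\Ad(\gamma) \]
lies in $\fa^{-1}$. Since $B$ is totally definite, all its conjugates lie in $[0,4]$, and $t(\gamma)=4$ only if $\gamma=1$ in $G(F)$.

\begin{lem} \label{lem:thin}
There is a constant $c_0$, depending only on $d$, with the following property. Let $\fq\nmid\fn$ be a prime which is unramified over $\Q$. Let $\fa$ be prime to $\fn$ and to the residue characteristic of $\fq$. Suppose $N\fa<N\fq$ and $D_FN\fn>N\fq^{c_0}$. Then for each $g$, the group $H$ generated by $\Gamma_g(\fa\fq^2)$ either fixes a point of the tree at $\fq$, or preserves a subtree of valency at most $\sqrt{N\fq}+1$.
\end{lem}

\begin{proof}
Put $\fb=\fa\fq^2$, so $N\fb<N\fq^3$. If $H$ is not Zariski dense in $G$, then it is finite or normalizes a maximal torus, because $G$ is anisotropic of rank one. In this case $H$ fixes a point or preserves a line in the tree. So we assume $H$ is Zariski dense in $G$.

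First we bound the level. Some two elements $\gamma,\gamma'$ of $\Gamma_g(\fb)$ do not commute. Now the commutator $\alpha\beta-\beta\alpha$ of two elements of $\hat\calO$ has reduced norm in $\fn\hat\fo$. Indeed, at primes dividing $\fm$ it is strictly upper triangular mod $\fm$, and at primes dividing $\fd$ it lies in the maximal ideal. So by \eqref{eq:content},
\[ 0\ne\frac{\nrd(\gamma\gamma'-\gamma'\gamma)}{\nrd(\gamma\gamma')}\in\fn\fb^{-2}. \]
All conjugates of this number lie in $[0,4]$. Hence $N\fn\le4^dN\fb^2$.

Next let $F_0$ be the subfield of $F$ generated by the $t(\gamma)$ for $\gamma\in\Gamma_g(\fb^{17})$. It is generated by algebraic integers whose conjugates are bounded by $R=4N\fb^{17}$. If $F_0=F$, then monomials of degree less than $d$ in these integers span $F$ over $\Q$, and Hadamard's inequality gives $D_F\le d^dR^{2d^2}$. Together with the bound on $N\fn$, this contradicts $D_FN\fn>N\fq^{c_0}$ for a suitable $c_0$. So $F_0\ne F$.

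We now descend $H$ to $F_0$, as in \cite{vinberg}. Identify $G$ with its image in $\GL_3$ under $\Ad$. By Zariski density, $H$ spans $M_3(F)$. The $F$-span of the words of length at most $j$ in $\Gamma_g(\fb)$ grows strictly with $j$ until it is everything. So there is a basis $b_1=1,b_2,\dots,b_9$ of $M_3(F)$ made of words of length at most 8. Let $\mathcal A$ be its $F_0$-span. The matrix $(\tr b_ib_j)$ is invertible, and $\tr(ub_j)\in F_0$ for every word $u$ of length at most 9. Hence all such words lie in $\mathcal A$. It follows that $\mathcal A$ is stable under left multiplication by $H$, so it is the $F_0$-algebra spanned by $H$.

As $\mathcal A\otimes_{F_0}F=M_3(F)$, the algebra $\mathcal A$ is central simple of degree 3. The adjoint for the Killing form takes $\gamma$ to $\gamma^{-1}$, so $\mathcal A$ is isomorphic to its opposite. Its Brauer class is thus killed by 2 and by 3, and $\mathcal A\simeq M_3(F_0)$. After a change of basis, $H\subset\GL_3(F_0)$. Therefore its Zariski closure $G$ comes from a form $G_0$ of $\PGL_2$ over $F_0$, with $H\subset G_0(F_0)$.

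Let $\fq_0$ be the prime of $F_0$ below $\fq$. If $H$ is bounded in $G_0(F_{0,\fq_0})$, it fixes a point of the tree at $\fq$. This is the case if $G_0$ is anisotropic at $\fq_0$. It is also the case if $F$ has a second prime $\fq'$ above $\fq_0$, since $\fq'\nmid\fb$ and so $H$ fixes $g_{\fq'}$. In the remaining case, $G_0$ is split at $\fq_0$ and $F_\fq/F_{0,\fq_0}$ is unramified of degree $[F:F_0]\ge2$. Then the tree of $G_0(F_{0,\fq_0})$ is an $H$-stable subtree, of valency $N\fq_0+1\le\sqrt{N\fq}+1$.
\end{proof}

\begin{lem} \label{lem:neighbor}
There is a constant $c_1\ge1$, depending only on $d$, with the following property. In the setting of Lemma \ref{lem:thin}, suppose $\fa$ is $(1)$ or a prime power, and $N\fq>c_1N\fa$. Then for each $g$, more than half of the $\fq$-neighbors $h$ of $g$ are such that $(g,h)$ is simple and $\Gamma_h(\fa)=\{1\}$.
\end{lem}

\begin{proof}
Put $x=g_\fq$. Call a vertex $y$ adjacent to $x$ \emph{bad} if either

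(a) $y$ is fixed by a nontrivial element of $\Gamma_g(\fa)$, or

(b) $y$ is the first step on the path from $x$ to $\gamma x$, for some $\gamma\in\Gamma_g(\fa\fq^2)$ with $\gamma x\ne x$.

Suppose $y$ is not bad, and let $h$ be the corresponding neighbor. If $\gamma\in\Gamma_h(\fa)$, then $\gamma x$ is adjacent to $y$, so $\gamma\in\Gamma_g(\fa\fq^2)$. As (b) fails, $\gamma x=x$. As (a) fails, $\gamma=1$. Similarly, if $\gamma\in G(F)\cap U_gU_h$, then $\gamma^{-1}x$ is adjacent to $y$, and $\gamma^{-1}\in\Gamma_g(\fq^2)$. As (b) fails, $\gamma\in\Gamma_g$. So $h$ has both properties, and it remains to count bad vertices.

Finite subgroups of $G(F)\subset\GL_{3d}(\Q)$ have order at most some $b=b(d)$. A ball of radius $r$ in a tree of valency $N+1\ge3$ has at most $3N^r$ vertices. Hence $|\Gamma_g(\fa)|\le3bN\fa$. If $1\ne\gamma\in\Gamma_g(\fa)$ fixed all vertices adjacent to $x$, it would be scalar mod $\fq$. This would give $0\ne t(\gamma)-4\in\fq^2\fa^{-1}$, and so $N\fq^2\le4^dN\fa$, which is impossible if $c_1\ge4^d$. Thus $\gamma$ acts nontrivially on $\mathbb P^1(\fo/\fq)$, and fixes at most two of its points. So at most $6bN\fa$ vertices satisfy (a).

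Let $Y$ be the point or subtree given by Lemma \ref{lem:thin}, and let $\gamma$ be as in (b). The vertices $x$ and $\gamma x$ are equally far from $Y$. If $x\in Y$, the path between them lies in $Y$. If $x\notin Y$, its first step is towards $Y$. So at most $\sqrt{N\fq}+1$ vertices satisfy (b).

For $c_1$ large, $6bN\fa+\sqrt{N\fq}+1<(N\fq+1)/2$.
\end{proof}

\begin{thm} \label{thm:main}
In the quaternionic case, suppose $D_FN\fn$ is larger than a constant depending only on $d$. Then for every nontrivial $V$, the only integral projectors are $0$ and $1$.
\end{thm}

\begin{proof}
The integer $Q=D_FN\fn$ has at most $\log_2Q$ prime factors. So for large $Q$ there are rational primes $\ell$ and $q$, not dividing $Q$ and bounded by a power of $\log Q$ depending only on $d$, with $\ell>c_1$ and $q>c_1\ell^{6d}$. Choose primes $\fl\mid\ell$ and $\fq\mid q$ of $F$. If $Q$ is large, then $Q>q^{c_0d}$. Thus Lemma \ref{lem:neighbor} applies to the prime $\fl$ with $\fa=(1)$, and to the prime $\fq$ with $\fa=\fl^6$.

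Let $e$ be an integral projector. We first claim that
\begin{equation} \label{eq:near}
e_gP_h=P_ge_h
\end{equation}
whenever $g$ and $h$ agree away from $\fl$ and are at distance at most 3 in the tree at $\fl$. Such a pair need not be simple, so we move it in the tree at $\fq$. Since $g_\fq=h_\fq$, Lemma \ref{lem:neighbor} gives one adjacent vertex which works for both $g$ and $h$. Let $g'$ and $h'$ be the resulting $\fq$-neighbors. Then $(g,g')$ and $(h,h')$ are simple, and $\Gamma_{g'}(\fl^6)=\Gamma_{h'}(\fl^6)=\{1\}$. Also $G(F)\cap U_{g'}U_{h'}\subset\Gamma_{g'}(\fl^6)$, so $(g',h')$ is simple. As $P_{g'}=P_{h'}=1$, three applications of \eqref{eq:transport} give
\[ e_{g'}=e_{h'}, \qquad e_g=P_ge_{g'}, \qquad e_h=P_he_{h'}. \]
Taking adjoints in the last equation gives $e_h=e_{h'}P_h$. Hence $e_gP_h=P_ge_{h'}P_h=P_ge_h$, as claimed.

Now fix $g$, and consider the tree $gG(F_\fl)K/K$. By Lemma \ref{lem:neighbor}, each of its vertices $h$ is adjacent to a vertex $z$ with $\Gamma_z=1$. By \eqref{eq:near}, two such vertices $z$ at distance at most 3 have the same $e_z$. So $e_z$ does not depend on the choice of $z$ for a given $h$, and does not change when $h$ moves to an adjacent vertex. We obtain one projector $\epsilon(g)$ for the whole tree, and \eqref{eq:near} gives
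\[ e_g=P_g\,\epsilon(g). \]
By construction, $\epsilon$ is right invariant under $G(F_\fl)K$, and $\epsilon(\gamma g)=\gamma\epsilon(g)\gamma^{-1}$ for $\gamma\in G(F)$.

Let $B^1$ be the group of elements of reduced norm 1. By strong approximation, $B^1(F)B^1(F_\fl)$ is dense in $\hat B^1$. As in the proof of Theorem C(iii), the elements of $B^1(F)$ which preserve our tree are then Zariski dense in $\Res_{F/\Q}B^1$. They commute with $\epsilon(g)$ and act irreducibly on $V$, so $\epsilon(g)\in\{0,1\}$. Thus $\epsilon$ is a function on $G(F)\bs\hat G/G(F_\fl)K$, and by strong approximation again it factors through $C$. We have shown that $e$ acts on each $\calS_c$ as $0$ or $1$.

Suppose $e\ne0,1$. By Lemma \ref{lem:cm}, $\fd=(1)$ and all eigenforms have CM by one extension $L/F$ unramified at all finite primes. We finish by showing there are too few such forms.

Each is induced from a unitary Hecke character $\psi$ of $L$ whose restriction to $\A_F^\times$ is the quadratic character of $L/F$. The conjugate of $\psi$ is $\psi^{-1}$, so the conductor of $\psi$ comes from an ideal of $F$, and the square of this ideal is the level of the newform. Let $\fc$ be the divisor of $\fn$ of largest norm with $\fc^2\mid\fn$. The weight leaves $2^d$ choices for the infinity type of $\psi$. Two characters with the same infinity type differ by a character of $\mathrm{Pic}(\fo+\fc\fo_L)$, a group of order at most $h_LN\fc\prod_{\fp\mid\fc}(1+N\fp^{-1})$. The multiplicity of a newform in $S_k(\fn)$ is at most the number of divisors of $\fn$. Since $|D_L|=D_F^2$, we have $h_L\ll_dD_F^{5/4}$, and altogether
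\begin{equation} \label{eq:upper}
\dim\calM\ll_dD_F^{5/4}N\fn^{3/4}.
\end{equation}

On the other hand, let $X^0=\{x\in X:\Gamma_x=1\}$. By Lemma \ref{lem:neighbor}, the trivial weight operator $T_\fl$ satisfies $T_\fl1_{X^0}\ge(N\fl+1)/2$ at every point of $X$. Pairing with the constant function gives $|X^0|\ge\mass(X)/2$. Each class in $X^0$ contributes $\dim V$ to $\dim\calM$. So by \eqref{eq:mass},
\[ \dim\calM\gg_dD_F^{3/2}N\fn. \]
This contradicts \eqref{eq:upper} when $Q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Hermite's theorem, only finitely many pairs $(F,\fn)$ have $D_FN\fn$ below a given bound. So if $k$ is not parallel weight 2, Theorem \ref{thm:main} and Lemma \ref{lem:proj} show that $S_k(\fn)^\fd$ is connected outside a finite set of pairs independent of $k$. In parallel weight $k>2$ the idempotents of $\T$ are integral projectors, so $\Spec\T$ is connected as well. Parallel weight 2 is covered by Theorem B.
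\end{proof}

\begin{rem}
Some largeness hypothesis is unavoidable for this method. If $X$ is a single point, Proposition \ref{prop:point} places no restriction on $e$. Treating the finitely many excluded pairs in all weights would require information about the lattices $\Lambda_x^{\Gamma_x}$ themselves.
\end{rem}

\end{document}
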